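\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{coro}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\rmax}{\varrho_{\max}}
\newcommand{\rmin}{\varrho_{\min}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\eps}{\epsilon}
\allowdisplaybreaks

\begin{document}

\title[Impacts in incompressible fluid mixtures]{Impacts in incompressible fluid mixtures: non-uniqueness and breakdown of the low Mach-number scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the incompressible model of an ideal isothermal fluid mixture, and the low Mach-number limit leading to it, beyond the lifespan of the strong solution. For two components of different density and a uniformly positive mobility, we construct smooth, strictly mixed initial states from which the heavier component becomes pure on an open set in finite time, while the flow is still contracting there. These states are dense in the energy space. The pressure of every finite-energy weak solution then contains a Dirac mass in time. We characterise the masses that occur. They form an infinite-dimensional convex set, so weak solutions with smooth data are not unique. For the compressible model we construct well-prepared data whose pressure variations, initially of order $\mathrm{Ma}^2$, become at least of order $\mathrm{Ma}$ at the same instant. The strong solution also breaks down under Maxwell--Stefan diffusion if the components are linked by a fast chemical reaction.
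\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

For a pure viscous fluid, incompressibility fixes the density, and the low Mach-number limit can be carried out for all times: weak solutions of the compressible Navier--Stokes equations converge, up to subsequences, to Leray solutions \cite{LM98}. For a mixture of liquids with specific volumes $V_i$ and partial mass densities $\rho_i$, incompressibility only means that
\begin{align}\label{constraint}
\sum_i V_i\,\rho_i=1 .
\end{align}
The total density $\varrho=\sum_i\rho_i$ varies between the densities $\rmin$ and $\rmax$ of the lightest and the heaviest component. The velocity is not solenoidal, and such fluids are also called quasi-incompressible \cite{LT98}. The pressure cannot be eliminated from the equations. In an ideal mixture it contains a function of the composition that diverges logarithmically at $\rmin$ and $\rmax$.

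The theory of this model rests on three results. Bothe and Druet \cite{BD21} proved local well-posedness. Their continuation criterion leaves open the possibility that a regular solution ends because $\varrho$ reaches a threshold. For a uniformly positive mobility, Druet \cite{Dru21} constructed global weak solutions, whose pressure may contain a singular \emph{defect measure}. In \cite{Dru22} he derived the model from the compressible one. For well-prepared data, the densities, the velocity and the rescaled pressure converge in $L^1$ as long as the limit has a regular solution with positive densities. For later times one obtains only a subsequence and a weak solution with defect measure.

It is natural to ask whether these restrictions come from the methods or from the model. Can a smooth flow reach a threshold? Can the defect measure be different from zero? If so, do the equations still determine the flow, and does the compressible fluid stay in the low Mach-number regime?

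We answer these questions for a binary mixture in the setting of \cite{Dru22}. The smooth bounded domain, the material constants and the gravitational acceleration are arbitrary.
\begin{enumerate}[(1)]
\item There are smooth data with strictly positive densities such that, at a finite time $T$, the heavier component is pure on an open set on which $\divv v<0$. The velocity gradient stays bounded. We call this an \emph{impact} (Theorem \ref{impact}).
\item All weak solutions agree up to $T$, and their pressure has a Dirac mass $\varphi(x)\,\delta_T$. We determine exactly which $\varphi$ occur. Among them are the impulses given by Newton's law of restitution with any coefficient in $[0,1]$ (Theorem \ref{classification}). Thus the problem has no global weak solution with integrable pressure, and it has infinitely many with defect measure.
\item There are compressible flows with well-prepared data that follow this solution up to $T$. Within a further time of order $\mathrm{Ma}$, their pressure variations become at least of order $\mathrm{Ma}$, which is the scaling of a water hammer (Theorem \ref{hammer}).
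\end{enumerate}
Impacts are not tied to a uniformly positive mobility. They also occur for Maxwell--Stefan diffusion in the presence of a sufficiently fast reaction that changes the volume.

The main difficulty is to reach the impact from a strictly mixed state, against a pressure that becomes infinite, and without a force designed for the purpose. Viscosity prevents us from solving backwards from time $T$. We solve a two-point problem instead: the velocity is prescribed at time $0$ and, near the impact region, the density is prescribed at time $T$. In Lagrangian coordinates, the singular part of the pressure gradient is then controlled by the mean value of $|\nabla\divv v|$ over $(t,T)$. This term has the same order as the viscous force and does not become small with $T$. However, Hardy's inequality bounds it, with a constant inversely proportional to the rate of contraction.

For pressures with a sufficiently strong power singularity, Feireisl, Lu and M\'alek \cite{FLM16} obtained weak solutions of the binary model without defect measure. Fei, Fei, Liu and Wu \cite{FFLW26} recently did so for a model with capillarity, also excluding the logarithmic case. Measure-valued pressures are familiar from flows with a maximal density constraint \cite{LM99,PZ15}. That a unilateral constraint needs an additional impact law is classical for ordinary differential equations \cite{Sch78}, and impulsive pressures appear in collisions of congested blocks of inviscid fluid \cite{BBCR00,DHN11}. For the strongly damped wave equation with constraint, \cite[Remark 2.4]{BRSS17} gives a spatially homogeneous example of velocity jumps and non-uniqueness. Conservation of mass rules out homogeneous examples here. Our uniqueness argument before the impact follows the relative energy method of \cite{FJN12}, with a pressure estimate of the kind used in \cite{FLN18,Dru22}. The continuation uses the theory of Lions and Feireisl \cite{Lio98,Fei04}.

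Section \ref{model} describes the models and Section \ref{results} states the results. We construct the impact in Section \ref{construction}, classify the weak continuations in Section \ref{weak}, and treat the compressible fluid in Section \ref{mach}. The appendix contains the existence theorem needed to restart the flow after the impact.

\section{PDE description of a binary isothermal mixture}\label{model}

The partial mass densities $\rho_1,\rho_2$ and the barycentric velocity $v$ obey
\begin{align}
\partial_t\rho_i+\divv(\rho_i v+J^i)&=\Gamma_i\qquad (i=1,2),\label{mass}\\
\partial_t(\varrho v)+\divv\big(\varrho v\otimes v-\St(\nabla v)\big)+\nabla p&=\varrho\, b .\label{mom}
\end{align}
Here $\varrho=\rho_1+\rho_2$, the vector $b\in\R^3$ is constant, and $\St(\nabla v)=2\eta(\nabla v)_{\rm sym}+\lambda\divv v\,\mathbb I$ with constants $\eta>0$ and $\lambda+\frac23\eta\ge0$. The specific volumes satisfy $0<V_1<V_2$. With the chemical potentials $\mu_i$ we put
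\[
\alpha=V_2-V_1,\qquad q=(\mu_2-\mu_1)/\alpha .
\]
The diffusion fluxes and the reaction rates are
\[
J^1=-J^2=\alpha^{-1}d\,\nabla q,\qquad \Gamma_1=-\Gamma_2=\alpha^{-1}R(q),
\]
where $\alpha^{-2}d(\rho_1,\rho_2)\ge 0$ is the mobility. On the boundary we require $v=0$ and $J^i\cdot\nu=0$.

\medskip
{\bf The incompressible model.} We impose \eqref{constraint} and the ideal law $\mu_i=V_i\,p+M_i^{-1}\ln x_i$. The $x_i=(\rho_i/M_i)/\sum_j(\rho_j/M_j)$ are the mole fractions, and the constant temperature is absorbed in the molar masses $M_i>0$. Then $\rho_1=(V_2\varrho-1)/\alpha$ and $\rho_2=(1-V_1\varrho)/\alpha$, so the composition and $d$ are functions of
\[
\varrho\in I:=[\rmin,\rmax]=[1/V_2,\,1/V_1].
\]
The pressure is
\[
p=P(\varrho)+q,\qquad P(\varrho)=\frac1\alpha\Big(\frac{\ln x_1}{M_1}-\frac{\ln x_2}{M_2}\Big).
\]
Summing the equations \eqref{mass}, once with weights $1$ and once with weights $V_i$, gives the equivalent system
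\begin{align}
\partial_t\varrho+\divv(\varrho v)&=0,\label{S1}\\
\partial_t(\varrho v)+\divv\big(\varrho v\otimes v-\St(\nabla v)\big)+\nabla\big(P(\varrho)+q\big)&=\varrho\, b,\label{S2}\\
\divv\big(d(\varrho)\nabla q\big)-R(q)&=\divv v,\label{S3}
\end{align}
with $v=0$ and $\partial_\nu q=0$ on the boundary.

The function $P$ maps the interior of $I$ onto $\R$, and $\inf P'>0$. Let $\varrho_*$ be its zero. Up to a linear function, the free energy density is
\[
H(\varrho)=\varrho\int_{\varrho_*}^{\varrho}\frac{P(z)}{z^2}\,dz .
\]
It is nonnegative, uniformly convex, and continuous on the closed interval $I$. Near the upper threshold we use the variable $\sigma=\ln(\rmax/\varrho)\in[0,\sigma_{\max}]$, where $\sigma_{\max}=\ln(V_2/V_1)$. Then
\begin{align}\label{Psigma}
P(\varrho)=\sP(\sigma)=-a\ln\sigma+\sP_0(\sigma),\qquad a=\frac1{\alpha M_2},\qquad \sP_0\in C^\infty([0,\sigma_{\max})).
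\end{align}

\medskip
{\bf The compressible model at low Mach number.} Let $\eps=\mathrm{Ma}$ and $R=0$. In the scaling of \cite[Section 3]{Dru22}, the thermodynamic pressure is $1+\eps^2\pi$, and $\pi$ replaces $p$ in \eqref{mom}. With the Gibbs energies $g_i$ of the pure substances, the constitutive equations are
\begin{align}\label{comp}
\sum_i\rho_i\,g_i'(1+\eps^2\pi)=1,\qquad \mu_i=\frac{g_i(1+\eps^2\pi)-g_i(1)}{\eps^2}+\frac{\ln x_i}{M_i}.
\end{align}
The free energy density is $\eps^{-2}f_1(\rho)+\sum_i(\rho_i/M_i)\ln x_i$, where
\begin{align}\label{f1}
f_1(\rho)=\sup_{z>-1}\Big\{\sum_i\rho_i\big(g_i(1+z)-g_i(1)\big)-z\Big\}\ge0 .
\end{align}
For concave $g_i$ the supremum is attained at $z=\eps^2\pi$.

\section{Assumptions, solution concept and main results}\label{results}

{\bf Notation.} The domain $\Omega\subset\R^3$ is bounded and smooth, and $Q_T=\Omega\times(0,T)$. We write $|\cdot|_r$ and $\|\cdot\|_r$ for the norms of $L^r(\Omega)$ and $L^r(Q_T)$, and $(f)_M$ for the mean value over $\Omega$. The space $W^{2,1}_r(Q_T)$ consists of the functions with two space derivatives and one time derivative in $L^r$. For $r>5$ it embeds compactly into $C([0,T];C^1(\overline\Omega))$. By $f^\delta$ we denote the standard mollification in $x$, at scale $\delta$, of the extension of $f$ by zero.

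\subsection{Assumptions}
For diffusion and reaction we assume one of the following.
\begin{itemize}
\item[(B)] \emph{Uniformly positive mobility:} $d\in C^\infty(I)$, $\min_I d>0$, and $R=0$. In this case we normalise $(q)_M=0$ in \eqref{S3}.
\item[(B$'$)] \emph{Maxwell--Stefan diffusion with reaction:} $d\in C^\infty(I)$ is positive in the interior of $I$ and has a simple zero at $\rmax$. Moreover $R\in C^1(\R)$, $R(0)=0$ and $R'\ge R_0>0$.
\end{itemize}
Case (B) corresponds to the hypothesis (B3$'$) of \cite{Dru22}. An example of (B$'$) is $d=\rho_1\rho_2$ with $R(q)=R_0\sinh q$. For the compressible model we also assume:
\begin{itemize}
\item[(A)] $g_i\in C^\infty(0,\infty)$, $g_i''<0$, $g_i'$ maps $(0,\infty)$ onto itself, and $g_i'(1)=V_i$. The function $d$ is smooth and positive on $[0,\infty)^2$.
\end{itemize}
The density at the impact is described by a profile $\varrho^\flat=\rmax e^{-\sigma^\flat}$.
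\begin{itemize}
\item[(C)] The set $K\subset\Omega$ is the closure of a smooth domain. The function $\sigma^\flat\in C^\infty(\overline\Omega)$ has values in $[0,\sigma_{\max})$ and vanishes exactly on $K$. For all multi-indices $\beta$ and all $0<\theta<1$ it satisfies $|\partial^\beta\sigma^\flat|\le C_{\beta,\theta}\,(\sigma^\flat)^{1-\theta}$.
\end{itemize}
One may take $\sigma^\flat=\exp(-1/\dist(\cdot,K))$ near $K$.

\subsection{Weak solutions}
Assume (B), and let $\varrho^0\in L^\infty(\Omega;I)$ and $v^0\in L^2(\Omega;\R^3)$. We call $(\varrho,v,\kappa)$ a \emph{weak solution} on $(0,\bar\tau)$ if the following conditions hold.
\begin{itemize}
\item[(W1)] $\varrho\in C([0,\bar\tau];L^1(\Omega))$ has values in $I$, $P(\varrho)\in L^1(Q_{\bar\tau})$, and $v\in L^\infty(0,\bar\tau;L^2)\cap L^2(0,\bar\tau;H^1_0)$. The defect measure is $\kappa=\kappa^+-\kappa^-$, with finite nonnegative measures $\kappa^\pm$ on $\Omega\times[0,\bar\tau)$.
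\item[(W2)] $\varrho(0)=\varrho^0$, and the extensions of $\varrho,v$ by zero satisfy \eqref{S1} in distributions on $\R^3\times(0,\bar\tau)$. If $q(t)\in H^1(\Omega)$ denotes the weak solution of the Neumann problem \eqref{S3}, then
\begin{multline}\label{weakmom}
\int_{Q_{\bar\tau}}\varrho v\cdot\partial_t\phi+\big(\varrho v\otimes v-\St(\nabla v)\big):\nabla\phi+P(\varrho)\divv\phi+(\varrho b-\nabla q)\cdot\phi\\
+\int\divv\phi\,d\kappa+\int_\Omega\varrho^0v^0\cdot\phi(0)=0
\end{multline}
for all $\phi\in C^1_c(\Omega\times[0,\bar\tau);\R^3)$.
\item[(W3)] As $\delta\to0$, $\varrho^\delta\to\rmax$ in $L^1(\kappa^+)$ and $\varrho^\delta\to\rmin$ in $L^1(\kappa^-)$.
\item[(W4)] With $E(\varrho,v)=\int_\Omega\frac12\varrho|v|^2+H(\varrho)$, we have for almost all $t$
\[
E(\varrho,v)(t)+\int_{Q_t}\St(\nabla v):\nabla v+d(\varrho)|\nabla q|^2\le E(\varrho^0,v^0)+\int_{Q_t}\varrho\, b\cdot v .
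\]
\end{itemize}
This definition is modelled on \cite{Dru21}. Condition (W3) says that the defect measure lives where the density is extremal, and it also prescribes the physical sign. Since $P(\varrho)$ is integrable, (W3) makes $\kappa$ singular. For $\kappa^\pm=0$ we recover the usual finite-energy weak solutions with integrable pressure. Weak solutions exist for all times whenever $\rmin<(\varrho^0)_M<\rmax$, see Proposition \ref{existence}.

\subsection{Main results}

\begin{theo}\label{impact}
Assume {\rm (C)}. There are constants $D_0,R_*>0$ with the following property. Suppose that {\rm (B)} holds, or that {\rm (B$'$)} holds with $R_0\ge R_*$. Let $v^0\in C_c^\infty(\Omega;\R^3)$ satisfy $\divv v^0\le-D_0$ on $K$. Then, for every sufficiently small $T>0$, there is $\varrho^0\in W^{1,16}(\Omega)$ with $\rmin<\varrho^0<\rmax$ on $\overline\Omega$ such that \eqref{S1}--\eqref{S3} has a solution $(\hat\varrho,\hat v,\hat q)$ on $Q_T$ with data $(\varrho^0,v^0)$ and with these properties.
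\begin{enumerate}[\rm (i)]
\item $\hat v\in W^{2,1}_{16}(Q_T)$, $\hat\varrho\in W^{1,16}(Q_T)$ and $P(\hat\varrho)+\hat q\in L^{16}(0,T;W^{1,16}(\Omega))$. In particular, $\hat\varrho$ and $\nabla\hat v$ are continuous on $\overline{Q_T}$.
\item Let $K_T$ be the image of $K$ at time $T$ under the flow of $\hat v$. Then
\[
\hat\varrho=\rmax\quad\text{and}\quad\divv\hat v\le-D_0/2\qquad\text{on }K_T\times\{T\},
\]
while $\rmin<\hat\varrho<\rmax$ at all other points of $\overline{Q_T}$.
\item $\varrho^0\to\varrho^\flat$ uniformly as $T\to0$. In case {\rm (B)} we have $\varrho^0\in C^\infty(\overline\Omega)$.
\item The pair $(\hat\varrho,\hat v)$ has no continuation beyond $T$ as a distributional solution of \eqref{S1} and \eqref{mom} with $0\le\varrho\le\rmax$, $v\in L^2_{\rm loc}$ and $p\in L^1_{\rm loc}$.
\end{enumerate}
\end{theo}

In the remaining statements we assume (B) and refer to the solution constructed in the proof of Theorem \ref{impact}. The interior $B_T$ of $K_T$ is a $C^1$ domain. We extend functions in $H^1_0(B_T)$ by zero, and define $\Pi\in H^1_0(B_T)$ by
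\begin{align}\label{Pi}
-\Delta\Pi=-\rmax\divv\hat v(T)\quad\text{in }B_T .
\end{align}
By (ii), $\Pi$ is positive in $B_T$. The set of \emph{admissible impulses} is
\[
\mathcal A=\big\{\varphi\in H^1_0(B_T)\,:\,-\Delta(\varphi-\Pi)\ge0\text{ in }B_T,\quad|\nabla(\varphi-\Pi)|_2\le|\nabla\Pi|_2\big\}.
\]
This set is convex and infinite-dimensional. Its elements satisfy $\varphi\ge\Pi$, and it contains $(1+e)\Pi$ for $0\le e\le1$.

\begin{theo}\label{classification}
Assume {\rm (B)}, let $(\varrho^0,v^0)$ be the smooth data of Theorem \ref{impact}, and let $\bar\tau>T$.
\begin{enumerate}[\rm (i)]
\item Every weak solution on $(0,\bar\tau)$ with these data equals $(\hat\varrho,\hat v,0)$ for $t<T$. The restriction of its defect measure to $\Omega\times\{T\}$ is $\varphi\,dx$ for some $\varphi\in\mathcal A$, and its momentum jumps from $\hat\varrho\hat v(T)$ to $\hat\varrho\hat v(T)-\nabla\varphi$.
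\item Every $\varphi\in\mathcal A$ arises in this way from a weak solution on $(0,\bar\tau)$.
\end{enumerate}
\end{theo}

\begin{coro}\label{dense}
Assume {\rm (B)} and let $\bar\tau>0$. There is a set of data $\varrho^0\in C^\infty(\overline\Omega)$, $v^0\in C_c^\infty(\Omega;\R^3)$, with $\rmin<\varrho^0<\rmax$ on $\overline\Omega$, which is dense in $L^2(\Omega;I)\times L^2(\Omega;\R^3)$ and has the following property. For each of these data there are infinitely many weak solutions on $(0,\bar\tau)$, and none of them has an integrable pressure.
\end{coro}

\begin{theo}\label{hammer}
Assume {\rm (A)} and {\rm (B)}, and let $T$ in Theorem \ref{impact} be sufficiently small. For all small $\eps$, the compressible model has a strong solution $(\rho^\eps,v^\eps)$ on $[0,T]$ with positive densities, such that
\[
v^\eps(0)=v^0,\qquad\sup_\eps|\pi^\eps(0)|_\infty<\infty,\qquad(\rho^\eps,v^\eps)\to(\hat\rho,\hat v)\quad\text{uniformly on }\overline{Q_T}.
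\]
Here $\hat\rho$ denotes the partial densities belonging to $\hat\varrho$. There are constants $t_*,c_*>0$ such that, for small $\eps$, every continuation of $(\rho^\eps,v^\eps)$ as a finite-energy weak solution satisfies
\begin{align}\label{pulse}
\int_T^{T+t_*\eps}\int_{B_T}|\pi^\eps(x,t)-\zeta(t)|\,dx\,dt\ge c_*\qquad\text{for every measurable function }\zeta .
\end{align}
\end{theo}

From such a continuation we use only the continuity equation, the momentum balance with $\pi^\eps\in L^1_{\rm loc}$, and the energy inequality. For the existence of continuations under growth conditions on $g_i$ and $d$, see \cite{DDGG20} and \cite[Proposition D.1]{Dru22}.

\begin{rem}\label{remarks}
\begin{enumerate}[(i)]
\item The data in Theorem \ref{hammer} are well prepared in the sense of \cite[Theorem 4.3]{Dru22}, since $\eps|\pi^\eps(0)|_2\to0$. By \eqref{pulse}, the pressure variation $\eps^2\pi^\eps$ has $L^1$ norm at least $(c_*/t_*)\,\eps$ at some times just after $T$. Moreover, no subsequence of $\pi^\eps-\zeta^\eps(t)$ is uniformly integrable. The $L^1$ convergence of the pressure in that theorem therefore does not extend to all times.
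\item The reaction in (B$'$) is necessary. Suppose that $R=0$, that $d\le C(\rmax-\varrho)$, and that a solution has the properties (i), (ii) of Theorem \ref{impact}. Let $0\le\psi\in C_c^\infty(B_T)$, $\psi\ne0$. Then $\int_{\supp\psi}d(\hat\varrho(t))\le C(T-t)$ by \eqref{S1}. Testing \eqref{S3} with $\psi$ gives $\int_\Omega d|\nabla\hat q|^2\ge c/(T-t)$ near $T$, which contradicts the energy balance. Compare \cite[Theorem 2.2]{BD21}.
\item The proof of Theorem \ref{impact} also applies when $q$ and \eqref{S3} are omitted. It then gives the same breakdown for the barotropic Navier--Stokes equations with a pressure of the form \eqref{Psigma}, such as $-\ln(1-\varrho/\rmax)$.
\item We do not treat three or more components. We do not claim that impacts persist under perturbations of the data, and we do not determine which continuations arise as low Mach-number limits.
\end{enumerate}
\end{rem}

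\section{Construction of the impact}\label{construction}

\subsection{A two-point problem in Lagrangian coordinates}

Let $\mathbb W_r$ be the space of all $w\in W^{2,1}_r(Q_T;\R^3)$ that vanish at $t=0$ and on $\partial\Omega$. Put $\mathcal Lw=\varrho^\flat\partial_tw-\divv\St(\nabla w)$. By maximal regularity for parabolic systems \cite{Sol65,DHP03}, $\mathcal L:\mathbb W_r\to L^r(Q_T)$ is an isomorphism, and
\begin{align}\label{maxreg}
\|w\|_{\mathbb W_r}\le C_0\|\mathcal Lw\|_r\qquad\text{for }6\le r\le16,\quad T\le1 .
\end{align}
The constant is uniform in $T$ by extension of the right-hand side, and uniform in $r$ by interpolation. We set
\begin{align}\label{D0}
D_0=c_1\,a\,C_0,\qquad R_*=c_1C_0 ,
\end{align}
with a large numerical constant $c_1$. In this section and in Section \ref{mach}, the letter $c$ denotes numerical constants independent of $c_1$. Finitely many of them occur, and $c_1$ is chosen so that each satisfies $c/c_1\le1/8$. Constants $C$ may depend on the data, but not on $T$. We work in the set
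\[
\mathcal S_0=\{u=v^0+w\,:\,\|w\|_{\mathbb W_{16}}\le1\},
\]
and $o(1)$ denotes quantities that tend to zero as $T\to0$, uniformly in $u\in\mathcal S_0$.

For $u\in\mathcal S_0$ put
\[
X(y,t)=y+\int_0^tu(y,s)\,ds,\qquad F=\nabla X,\qquad\omega=\operatorname{tr}(\nabla u\,F^{-1})=\partial_t\ln\det F .
\]
Extending $w$ by zero to negative times shows that $\nabla w$ is H\"older continuous, uniformly in $T$. Hence
\begin{align}\label{small}
\|\nabla u-\nabla v^0\|_\infty+\|\omega-\divv v^0\|_\infty+\sup_t|F(t)-\mathbb I|_{W^{1,16}}=o(1).
\end{align}
The extension of $X(\cdot,t)-{\rm id}$ by zero has a small Lipschitz constant on $\R^3$. So $X(\cdot,t)$ is a $C^1$ diffeomorphism of $\overline\Omega$. The Eulerian velocity is $v=u\circ X^{-1}$, and $\omega=(\divv v)\circ X$. We use the same letter for a scalar field in both coordinate systems. By \eqref{small}, the change of coordinates alters the $L^r$ norms of such a field and of its gradient by factors $1+o(1)$.

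Fix an open set $U$ with $K\subset U\Subset\Omega$ on which $\divv v^0\le-3D_0/4$, and a cut-off $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $U$. We let the initial density depend on $u$:
\begin{align}\label{defsigma}
\varrho^0=\varrho^\flat\exp\Big(\chi\int_0^T\omega\,ds\Big),\qquad\sigma=\sigma^\flat+\int_0^t\omega\,ds-\chi\int_0^T\omega\,ds .
\end{align}
Then $\varrho=\rmax e^{-\sigma}=\varrho^0/\det F$, which is the Lagrangian form of \eqref{S1}. Write $\tau=T-t$. For small $T$ we have $\omega\le-D_0/2$ on $U$, and therefore
\begin{align}\label{lower}
\sigma=\sigma^\flat-\int_t^T\omega\,ds\ \ge\ \sigma^\flat+\frac{D_0}2\,\tau\qquad\text{on }U\times[0,T].
\end{align}
Since $|\sigma-\sigma^\flat|\le CT$, we also have $\sigma\ge1/C$ outside $U$, and $\sigma\le\sigma_{\max}-1/C$ everywhere.

For $t<T$ the coefficient $d(\varrho(t))$ is positive on $\overline\Omega$. Let $q(t)$ be the solution of the Neumann problem \eqref{S3}. In case (B$'$) it exists and is unique by monotonicity, and the maximum principle gives $|R(q)|\le\|\omega\|_\infty$. The momentum balance \eqref{S2} becomes $\mathcal Lu=\mathcal N(u)$, where
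\begin{align}\label{N}
\mathcal N(u)=(\varrho^\flat-\varrho^0)\partial_tu+\divv\big[\St(\nabla u\,F^{-1})\cof F-\St(\nabla u)\big]-\cof F\,\nabla\big(\sP(\sigma)+q\big)+\varrho^0b .
\end{align}
We define $\mathcal Tu\in v^0+\mathbb W_{16}$ by $\mathcal L\mathcal Tu=\mathcal N(u)$, and look for a fixed point.

\subsection{Estimates for the pressure}

We use Hardy's inequality
\begin{align}\label{hardy}
\|\mathcal Hf\|_r\le\frac r{r-1}\|f\|_r,\qquad\text{where}\quad\mathcal Hf(y,t)=\frac1{T-t}\int_t^Tf(y,s)\,ds .
\end{align}
By \eqref{lower} and (C), for all $\beta\neq0$ and $0<\theta<1$,
\begin{align}\label{quot}
\frac{|\partial^\beta\sigma|}{\sigma}\le C_{\beta,\theta}\,\tau^{-\theta}+\frac2{D_0}\,\mathcal H|\partial^\beta\omega|\qquad\text{on }U\times(0,T).
\end{align}

Expand the derivatives in \eqref{N} by the chain rule, using $\nabla F=\int_0^t\nabla^2u$ and \eqref{defsigma}. This gives
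\begin{align}\label{split}
\mathcal N(u)&=\Lambda_u(\partial_tu,\nabla^2u)+\mathcal N_0(u)-\cof F\,\nabla q,\\
\mathcal N_0(u)&=\varrho^0b-\sP'(\sigma)\cof F\Big(\nabla\sigma^\flat-\nabla\chi\int_0^T\omega\,ds\Big).\nonumber
\end{align}
The operator $\Lambda_u$ is linear. It is composed of multiplications and time integrals, so it commutes with multiplication by functions of $y$.

\begin{lemma}\label{keylemma}
For $6\le r\le16$, the norm of $\Lambda_u$ in $L^r(Q_T)$ is at most $ca/D_0+o(1)$. Moreover, $\|\mathcal N_0(u)\|_{16}=o(1)$ and $\|\nabla\sP(\sigma)\|_{16}\le ca/D_0+o(1)$.
\end{lemma}
\begin{proof}
In the first two terms of \eqref{N}, the coefficients of $\partial_tu$ and $\nabla^2u$ are $o(1)$ in $L^\infty$. The coefficient of $\nabla F$ is bounded, and integration in time has norm at most $T$. In the same way, the contribution of $\sP(\sigma)$ is $o(1)$ outside $U$, and that of $\sP_0(\sigma)$ is $o(1)$ everywhere.

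There remains the term $a\,\sigma^{-1}\cof F\int_t^T\nabla\omega$ on $U$. By \eqref{lower}, it is bounded by $(ca/D_0)\mathcal H|\nabla\omega|$. The field $\nabla\omega$ is linear in $(\nabla^2u,\nabla F)$, with $|\nabla\omega|\le c|\nabla^2u|+C|\nabla F|$. So \eqref{hardy} gives the bound for $\Lambda_u$. Finally, $|\sP'(\sigma)\nabla\sigma^\flat|+|\mathcal N_0(u)|\le C\tau^{-1/32}$ by (C) and \eqref{lower}. This proves the other two claims.
\end{proof}

\begin{lemma}\label{qlemma}
In case {\rm (B)}, $\sup_t|q(t)|_{W^{2,16}}\le C$, and hence $\|\nabla q\|_{16}=o(1)$. In case {\rm (B$'$)}, $\|\nabla q\|_{16}\le c/R_0+o(1)$.
\end{lemma}
\begin{proof}
We work in Eulerian coordinates. The coefficient $d=d(\varrho(t))$ is bounded in $W^{1,16}(\Omega)$, and $\divv v$ is bounded. In case (B) the claim is the $W^{2,16}$ estimate for the Neumann problem.

Assume (B$'$) and let $\delta>0$. By (C), there is an open set $U'$ with $K\subset U'\subset U$ on which $|\nabla\sigma^\flat|^2\le\delta\sigma^\flat$. Let $\xi\in C_c^\infty(U';[0,1])$ equal $1$ on a neighbourhood $U''$ of $K$. For small $T$, the equation is uniformly elliptic near $\overline\Omega\setminus U''$. Since $q$ is bounded, local estimates bound $q(t)$ in $W^{2,16}(\Omega\setminus U'')$ uniformly in $t$.

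On $\supp\xi$ the coefficient $d$ is comparable to $\sigma$. Let $h$ denote $\mathcal H|\nabla\omega|$. From \eqref{lower} and H\"older's inequality we get
\[
d\ge\frac\tau C\quad\text{and}\quad\frac{|\nabla d|^2}d\le C(\delta+\tau h^2)\quad\text{on }\supp\xi,\qquad|h(t)|_{16}\le C\tau^{-1/16},
\]
with $C$ independent of $\delta$. For almost all $t<T$ we have $q(t)\in W^{2,16}(\Omega)$ and $\divv v(t)\in W^{1,16}(\Omega)$. Differentiate \eqref{S3} in $x_k$, test with $\xi^2|\nabla q|^{14}\partial_kq$, and sum over $k$. With $f=\xi|\nabla q|^8$, Young's inequality gives
\[
\frac12\int_\Omega\xi^2d\,|\nabla q|^{14}|\nabla^2q|^2+R_0|f|_2^2\le C\int_\Omega(\delta+\tau h^2)f^2+\int_\Omega\xi^2|\nabla\divv v||\nabla q|^{15}+C_\delta .
\]
The constant $C_\delta$ collects the terms containing $\nabla\xi$. The first integral is at least $\tau|\nabla f|_2^2/C-C_\delta$. By interpolation, for every $\delta'>0$,
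\[
\tau\int_\Omega h^2f^2\le C\tau|h|_{16}^2|f|_2^{13/8}|\nabla f|_2^{3/8}\le\delta'\tau|\nabla f|_2^2+C_{\delta'}\,\tau^{11/13}|f|_2^2 .
\]
Choose first $\delta$ and $\delta'$, and then $T$, small. We obtain
\[
\frac{R_0}2\int_\Omega\xi^2|\nabla q|^{16}\le\int_\Omega\xi^2|\nabla\divv v||\nabla q|^{15}+C .
\]
Hence $|\nabla q|_{16}\le(c/R_0)|\nabla\divv v|_{16}+C$. Integration in time completes the proof.
\end{proof}

\subsection{The fixed point}\label{fixed}

By \eqref{maxreg}, \eqref{D0} and the two lemmas, $\|\mathcal Tu-v^0\|_{\mathbb W_{16}}\le1/4+o(1)$. So $\mathcal T$ maps $\mathcal S_0$ into itself for small $T$.

The set $\mathcal S_0$ is convex and compact in $C([0,T];C^1(\overline\Omega))$. If $u_n\to u$ in this space, then $u_n\rightharpoonup u$ in $W^{2,1}_{16}$. The fields $F_n,\sigma_n,\varrho_n^0$ converge uniformly, and $q_n(t)\to q(t)$ in $H^1$ for each $t<T$. Thus $\mathcal N(u_n)\to\mathcal N(u)$ in distributions and, being bounded, weakly in $L^{16}$. So $\mathcal T$ is continuous. By Schauder's theorem, it has a fixed point in every nonempty closed convex invariant subset of $\mathcal S_0$.

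\begin{lemma}\label{smooth}
In case {\rm (B)} and for small $T$, the fixed point is unique in $\mathcal S_0$, and the corresponding $\varrho^0$ belongs to $C^\infty(\overline\Omega)$.
\end{lemma}
\begin{proof}
{\bf Uniqueness.} Let $u_1,u_2\in\mathcal S_0$ and $\Delta=\|u_1-u_2\|_{\mathbb W_{16}}$. The differences of $\nabla u$ in $L^\infty$, and of $F,\sigma,\varrho^0$ in $L^\infty(0,T;W^{1,16})$, are $o(1)\Delta$. Elliptic estimates give $\|\nabla(q_1-q_2)\|_{16}=o(1)\Delta$. By \eqref{lower}, also $|\sigma_1-\sigma_2|\le o(1)\Delta\,\sigma_1$. Therefore
\[
\big|\nabla\sP(\sigma_1)-\nabla\sP(\sigma_2)\big|\le|\sP'(\sigma_1)|\,|\nabla(\sigma_1-\sigma_2)|+o(1)\Delta\,|\nabla\sigma_2|/\sigma_2 .
\]
As in Lemma \ref{keylemma}, it follows that $\|\mathcal N(u_1)-\mathcal N(u_2)\|_{16}\le(ca/D_0+o(1))\Delta$. So $\mathcal T$ is a contraction.

{\bf Smoothness.} Fix $T$ so small that, in addition, $C_0\|\Lambda_u\|\le1/2$ in $L^r$ for all $r\in[6,16]$. Put $r_0=16$ and $r_j=6+1/j$ for $j\ge1$. Choose cut-offs $\xi_j\in C_c^\infty(\Omega)$ such that $\xi_j=1$ near $\supp\xi_{j+1}\cup\supp\chi$, and define
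\[
N_j(u)=\max_{|\beta|=j}\big\|\xi_j\,\partial^\beta(u-v^0)\big\|_{\mathbb W_{r_j}}\qquad(j\ge1).
\]
We claim that if $u\in\mathcal S_0$, $N_j(u)<\infty$, and $N_i(u),N_i(\mathcal Tu)\le A_i$ for $1\le i<j$, then
\begin{align}\label{tame}
N_j(\mathcal Tu)\le\tfrac12N_j(u)+C(j,A_1,\dots,A_{j-1}).
\end{align}

Near $\supp\xi_j$, the hypotheses bound $\partial^\gamma\nabla u$ in $L^\infty$ for $|\gamma|<j$, and in $L^{r_{j-1}}$ for $|\gamma|=j$. They bound $F,\sigma,\varrho^0$ in $W^{j,r_{j-1}}$, uniformly in time. Interior estimates for the Lagrangian form of \eqref{S3},
\[
\divv\big(d(\varrho)\det F\,F^{-1}F^{-\sf T}\nabla q\big)=\omega\det F,
\]
then bound $\nabla q$ in the same space.

Let $|\beta|=j$ and $W=\xi_j\partial^\beta(u-v^0)$. Apply Leibniz's rule to \eqref{split}, and use \eqref{quot} and $|\sP^{(k)}(\sigma)|\le C_k\sigma^{-k}$ for $k\geq1$. We find that $\xi_j\partial^\beta\mathcal N(u)-\Lambda_u(\partial_tW,\nabla^2W)$ is bounded pointwise by finitely many terms of two kinds.
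\begin{itemize}
\item The first kind is $|\partial^\gamma(\varrho^\flat-\varrho^0)|\,|\partial^{\beta-\gamma}\partial_tu|$ with $\gamma\ne0$. If $|\gamma|<j$, the first factor is bounded and the second is in $L^{r_{j-1}}$. If $|\gamma|=j\ge2$, the first factor is in $L^{r_{j-1}}$ and does not depend on time, while $\partial_tu\in L^7(0,T;L^\infty)$ locally. If $j=1$, both factors are in $L^{16}$.
\item The second kind consists of products of a power $\tau^{-\theta}$, with $\theta$ arbitrarily small, and of factors $|\partial^\gamma\nabla u|$ or $|\partial^\gamma\nabla q|$. Time integrals or $\mathcal H$ may act on partial products. Each order $|\gamma|$ is at most $j$, and the orders add up to at most $j+1$. For $j\ge2$, at most one factor has order $j$, and the product is in $L^r$ for all $r<r_{j-1}$. For $j=1$ there are at most two such factors, and the product is in $L^r$ for all $r<8$.
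\end{itemize}
All these terms are therefore bounded in $L^{r_j}$ by $C(j,A_1,\dots,A_{j-1})$. So is the commutator $[\mathcal L,\xi_j\partial^\beta](\mathcal Tu-v^0)$, which contains only derivatives controlled at the lower levels. Linear interior regularity gives $N_j(\mathcal Tu)<\infty$, and \eqref{maxreg} yields \eqref{tame}.

Define $A_j=2C(j,A_1,\dots,A_{j-1})$ inductively. The set of $u\in\mathcal S_0$ with $N_j(u)\le A_j$ for all $j$ contains $v^0$, and it is closed, convex and invariant. It therefore contains the fixed point. Hence $\int_0^T\omega\,ds$ is smooth near $\supp\chi$, and $\varrho^0\in C^\infty(\overline\Omega)$ by \eqref{defsigma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{impact}]
A fixed point, written in Eulerian coordinates, solves \eqref{S1}--\eqref{S3} and has the regularity (i). The claims (ii) and (iii) follow from \eqref{defsigma}, \eqref{lower} and Lemma \ref{smooth}.

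To prove (iv), let $0\le\psi\in C_c^\infty(B_T)$ with $\int\psi=1$, and put $Y(t)=\int_\Omega\varrho(t)\psi$. For a continuation as in (iv),
\begin{align}\label{virial}
Y'=\int_\Omega\varrho v\cdot\nabla\psi,\qquad Y''=\int_\Omega p\,\Delta\psi+\int_\Omega\big(\varrho v\otimes v-\St(\nabla v)\big):\nabla^2\psi+\varrho\,b\cdot\nabla\psi ,
\end{align}
where the viscous term is understood after an integration by parts. So $Y''$ is locally integrable and $Y$ is of class $C^1$. By (ii), $Y$ attains its largest possible value $\rmax$ at $T$, so $Y'(T)=0$. But (ii) also gives $Y'(T)=-\rmax\int\psi\divv\hat v(T)>0$, a contradiction.
\end{proof}

\section{Weak solutions before and after the impact}\label{weak}

Throughout this section we assume (B). We begin with three standard facts.

First, weak solutions are renormalised \cite{DL89}. For $L\in C^1(I)$, the extension of $L(\varrho)$ by zero satisfies
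\begin{align}\label{renorm}
\partial_tL(\varrho)+\divv\big(L(\varrho)v\big)=\big(L(\varrho)-\varrho L'(\varrho)\big)\divv v\quad\text{in }\R^3\times(0,\bar\tau).
\end{align}

Second, for almost all $t$ the identity \eqref{weakmom} holds on $[0,t]$, with the boundary term at time $t$ added, for every $\phi\in C([0,t];C^1(\overline\Omega))$ with $\phi=0$ on $\partial\Omega$ and $\partial_t\phi\in L^2$. To see this, mollify $\phi$ in time, cut it off near $\partial\Omega$, and use dominated convergence.

Third, for $g$ with mean value zero, let $\mathcal Bg$ be the velocity of the homogeneous Stokes problem with divergence $g$ and zero boundary values. Then
\begin{align}\label{bog}
|\mathcal Bg|_{W^{j+1,r}}\le C|g|_{W^{j,r}}\quad(j=0,1,\ 1<r<\infty),\qquad|\mathcal Bg|_2\le C|g|_{(H^1)^*}.
\end{align}
The first estimate is in \cite[Chapter IV]{Gal11}. The second follows by duality from the $H^2\times H^1$ regularity of the Stokes problem.

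\subsection{Uniqueness up to the impact}

\begin{prop}\label{ws}
Every weak solution with the data of Theorem \ref{impact} equals $(\hat\varrho,\hat v,0)$ on $\Omega\times[0,T)$.
\end{prop}
\begin{proof}
Fix $T'<T$. On $[0,T']$ the density $\hat\varrho$ stays in a compact subset of the interior of $I$, and $\nabla\hat v$ and $\nabla\hat q$ are bounded. Constants may depend on $T'$. Write $f(\varrho|\hat\varrho)=f(\varrho)-f(\hat\varrho)-f'(\hat\varrho)(\varrho-\hat\varrho)$, and put
\[
w=v-\hat v,\qquad\mathcal E=\int_\Omega\tfrac12\varrho|w|^2+H(\varrho|\hat\varrho),\qquad\ell=|\varrho-\hat\varrho|_2^2 .
\]
The function $\ell$ is continuous, $\ell(0)=0$, and $\ell+|w|_2^2\le C\mathcal E$. Subtracting the two Neumann problems gives $|\nabla(q-\hat q)|_2\le C\mathcal E^{1/2}$.

{\bf The relative energy inequality.} Test \eqref{weakmom} with $\hat v$, and \eqref{S1} with $\frac12|\hat v|^2-H'(\hat\varrho)$. Combine the results with (W4), noting that $\int d|\nabla q|^2=\int v\cdot\nabla q$. The strong solution satisfies
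\[
\partial_t\hat v+(\hat v\cdot\nabla)\hat v+\nabla H'(\hat\varrho)-b=Z:=\big(\divv\St(\nabla\hat v)-\nabla\hat q\big)/\hat\varrho\ \in L^{16}(Q_T)
\]
and $(\partial_t+\hat v\cdot\nabla)H'(\hat\varrho)=-P'(\hat\varrho)\divv\hat v$. As in \cite{FJN12} we obtain, for almost all $t$,
\begin{multline}\label{relen}
\mathcal E(t)+\int_{Q_t}\St(\nabla w):\nabla w\le-\int_{Q_t}\big(\nabla(q-\hat q)+(\varrho-\hat\varrho)Z+\varrho\,(w\cdot\nabla)\hat v\big)\cdot w\\
-\int_{Q_t}P(\varrho|\hat\varrho)\divv\hat v-\int_{\Omega\times[0,t]}\divv\hat v\,d\kappa .
\end{multline}
Choose a smooth nondecreasing $L$ on $I$ that equals $-1$ near $\rmin$, equals $1$ near $\rmax$, and vanishes near $\varrho_*$ and near the range of $\hat\varrho$. Then $PL\ge0$ and $|P(\varrho|\hat\varrho)|\le P(\varrho)L(\varrho)+C|\varrho-\hat\varrho|^2$. Define
\[
\Theta(t)=\int_{Q_t}P(\varrho)L(\varrho)+(\kappa^++\kappa^-)(\Omega\times[0,t]).
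\]
The inequalities of Korn, Sobolev and Young turn \eqref{relen} into
\begin{align}\label{relen2}
\mathcal E(t)+\int_0^t|\nabla w|_2^2\le C\int_0^t(1+|Z|_3^2)\,\mathcal E+C\,\Theta(t).
\end{align}

{\bf Estimate of $\Theta$.} Let $L_\delta=(L(\varrho))^\delta$ and $\phi=\mathcal B\big(L_\delta-(L_\delta)_M\big)$. This is an admissible test function with $\phi(0)=0$. The set where $\varrho(t)\in\supp L$ has measure at most $C\ell(t)$. So \eqref{bog} gives
\[
|\phi|_2\le C|L(\varrho)|_{6/5}\le C\ell^{5/6},\qquad|\nabla\phi|_2\le C\ell^{1/2},\qquad|\nabla\phi|_3\le C .
\]
Mollifying \eqref{renorm} and writing $v=w+\hat v$, we also find
\[
|\partial_t\phi|_2\le C\big(|\nabla w|_2+\ell^{1/2}\big)+C\,\big||v|^\delta\big|_{L^2(\partial\Omega)} .
\]
The last term tends to zero in $L^2(0,T')$ as $\delta\to0$, because $v\in L^2(0,T';H^1_0)$.

Test the difference of the two momentum equations with $\phi$. We have $|\varrho v-\hat\varrho\hat v|_2\le C\mathcal E^{1/2}$ and
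\[
|\varrho v\otimes v-\hat\varrho\hat v\otimes\hat v|\le C\big(|w|^2+|w|+|\varrho-\hat\varrho|\big),\qquad\int_\Omega|w|^2|\nabla\phi|\le|w|_2|w|_6|\nabla\phi|_3 .
\]
Hence, in the limit $\delta\to0$, the terms that contain neither $P$ nor $\kappa$ are bounded by
\begin{align}\label{rhs}
C\,\ell(t)^{1/3}\,\mathcal E(t)+C\int_0^t\big(\mathcal E+\mathcal E^{1/2}|\nabla w|_2\big).
\end{align}
The first summand accounts for the boundary term at time $t$. The remaining terms are
\[
\int_{Q_t}\big(P(\varrho)-P(\hat\varrho)\big)\big(L_\delta-(L_\delta)_M\big)+\int_{\Omega\times[0,t]}\big(L_\delta-(L_\delta)_M\big)\,d\kappa .
\]
At distance more than $\delta$ from $\partial\Omega$ we have $0\le1-L_\delta\le C(\rmax-\varrho^\delta)$ and $0\le1+L_\delta\le C(\varrho^\delta-\rmin)$. By (W3), $L_\delta\to\pm1$ in $L^1(\kappa^\pm)$. Moreover, $|L(\varrho)|_1\le C\ell$ and $|P(\varrho)|\le P(\varrho)L(\varrho)+C$. The limit of the remaining terms is therefore at least
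\[
\Big(1-C\sup_{[0,t]}\ell\Big)\Theta(t)-C\int_0^t\ell .
\]

{\bf Conclusion.} There is $\ell_0>0$ with the following property. If $\ell\le\ell_0$ on $[0,t]$, then $\Theta(t)$ is bounded by \eqref{rhs}, and the term $\ell^{1/3}\mathcal E$ can be absorbed in \eqref{relen2}. On any such interval, Gronwall's lemma gives $\mathcal E=0$, and then $\Theta=0$. Since $\ell$ is continuous and $\ell(0)=0$, it never reaches $\ell_0$ on $[0,T']$.
\end{proof}

\subsection{The admissible impulses}

Let $(\varrho,v,\kappa)$ be a weak solution and $m=\varrho v$. By \eqref{weakmom}, $t\mapsto\int m(t)\cdot\phi$ has bounded variation for each $\phi\in C^1_c(\Omega)$. Thus $m$ has essential one-sided limits $m(t\pm)$ in the weak topology of $L^2(\Omega)$, and
\begin{align}\label{jump}
m(t+)-m(t-)=-\nabla\kappa_t .
\end{align}
Here $\kappa_t$ is the restriction of $\kappa$ to $\Omega\times\{t\}$. At the initial time, $m(t-)$ means the initial datum. In particular, $\kappa_t$ is a function in $H^1(\Omega)$.

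Suppose that $\varrho(T)=\hat\varrho(T)$. This function is continuous, so (W3) implies that $\kappa_T^-=0$ and that $\kappa_T^+$ is carried by $K_T$. Since $B_T$ is a $C^1$ domain,
\begin{align}\label{atom}
\kappa_T\in H^1_0(B_T),\qquad\kappa_T\ge0 .
\end{align}
For $\varphi\in H^1_0(B_T)$, let $v_\varphi=\hat v(T)-\nabla\varphi/\rmax$. This is the velocity belonging to the momentum $\hat\varrho\hat v(T)-\nabla\varphi$. By \eqref{Pi}, $\rmax\int\hat v(T)\cdot\nabla\varphi=\int\nabla\Pi\cdot\nabla\varphi$. Hence
\begin{align}\label{ephi}
E(\hat\varrho(T),v_\varphi)=E(\hat\varrho(T),\hat v(T))+\frac1{2\rmax}\Big(|\nabla(\varphi-\Pi)|_2^2-|\nabla\Pi|_2^2\Big).
\end{align}

\begin{proof}[Proof of Theorem \ref{classification}]
(i) By Proposition \ref{ws} and the continuity of $\varrho$ in time, $\varrho(T)=\hat\varrho(T)$ and $m(T-)=\hat\varrho\hat v(T)$. So $\varphi=\kappa_T$ satisfies \eqref{jump} and \eqref{atom}. Let $0\le\psi\in C_c^\infty(B_T)$. The function $Y(t)=\int\varrho(t)\psi$ is maximal at $T$, and therefore
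\[
0\ge Y'(T+)=\int_\Omega m(T+)\cdot\nabla\psi=\int_\Omega\nabla(\Pi-\varphi)\cdot\nabla\psi .
\]
Thus $-\Delta(\varphi-\Pi)\ge0$ in $B_T$.

The strong solution satisfies (W4) with equality on $[0,T]$. Let $t\downarrow T$ in (W4) for the weak solution. The term $\int H(\varrho(t))$ is continuous, and the kinetic energy is weakly lower semicontinuous. Hence $E(\hat\varrho(T),v_\varphi)\le E(\hat\varrho(T),\hat v(T))$. By \eqref{ephi}, $\varphi\in\mathcal A$.

(ii) Let $\varphi\in\mathcal A$. Proposition \ref{existence} provides a weak solution on $(T,\bar\tau)$ with data $(\hat\varrho(T),v_\varphi)$. Its defect measure $\tilde\kappa$ could have a mass $\tilde\varphi=\tilde\kappa_T$ at its initial time. We show that it does not. By \eqref{atom}, $0\le\tilde\varphi\in H^1_0(B_T)$. The energy inequality of the new solution and \eqref{ephi} give
\[
|\nabla(\varphi+\tilde\varphi-\Pi)|_2^2\le|\nabla(\varphi-\Pi)|_2^2 .
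\]
Since $\varphi-\Pi$ is superharmonic, $\int\nabla(\varphi-\Pi)\cdot\nabla\tilde\varphi\ge0$. Therefore $\tilde\varphi=0$.

Join $(\hat\varrho,\hat v)$ and the new solution at time $T$, and add $\varphi\,dx\otimes\delta_T$ to $\tilde\kappa^+$. The added term compensates the jump of the momentum, so \eqref{weakmom} holds on $(0,\bar\tau)$. Conditions (W1) and (W3) hold because $\varphi\ge0$ vanishes outside $B_T$. Condition (W4) holds by \eqref{ephi} and the definition of $\mathcal A$.
\end{proof}

By \eqref{ephi}, the impulse $(1+e)\Pi$ dissipates the energy $(1-e^2)|\nabla\Pi|_2^2/(2\rmax)$. It multiplies $\divv v$ in $B_T$ by $-e$, which is Newton's law of restitution.

\begin{proof}[Proof of Corollary \ref{dense}]
Any given data can be approximated in $L^2\times L^2$ by a pair $(\rmax e^{-\sigma^\natural},v^\natural)$, where $\sigma^\natural\in C^\infty(\overline\Omega;[0,\sigma_{\max}))$ and $v^\natural\in C_c^\infty(\Omega;\R^3)$ both vanish on a ball with centre $x_0$. By a Neumann series, one constant $C_0$ in \eqref{maxreg} serves for all $\sigma^\flat$ that are uniformly close to $\sigma^\natural$. This fixes $D_0$.

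Let $K$ be the closed ball with centre $x_0$ and a much smaller radius $r$. Adding to $\sigma^\natural$ a small multiple of a function satisfying (C) gives a profile $\sigma^\flat$ that satisfies (C). Take
\[
v^0=v^\natural-D_0\,(x-x_0)\,\xi\big((x-x_0)/r\big),
\]
where $\xi$ is a cut-off equal to $1$ on the unit ball. Then $\divv v^0=-3D_0$ on $K$, and $v^0\to v^\natural$ uniformly as $r\to0$. Now apply Theorems \ref{impact} and \ref{classification} with a small $T<\bar\tau$.
\end{proof}

\section{The impact in the compressible fluid}\label{mach}

We prove Theorem \ref{hammer}. The idea is to repeat the construction of Section \ref{construction} with the target $\sigma^\flat+\eps$. At this distance from the threshold, compressibility is still a small perturbation. In this section, $o(1)$ refers to $(T,\eps)\to(0,0)$, and constants do not depend on $\eps$.

\subsection{The state functions}

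We keep the variables $\sigma=\ln(\rmax/\varrho)$ and $q$, and describe the composition by
\[
s=\sigma+\ln\Upsilon,\qquad\Upsilon=V_1\rho_1+V_2\rho_2 .
\]
The mass fractions are those of the incompressible mixture with density $\rmax e^{-s}$. With $z=\eps^2\pi$, the equations \eqref{comp} become
\[
\eps^2\big(q+\sP(s)\big)=G(z):=\frac{(g_2-g_1)(1+z)-(g_2-g_1)(1)}\alpha,\qquad e^\sigma=\rmax\sum_i\frac{\rho_i}\varrho\,g_i'(1+z).
\]
Since $G(0)=0$ and $G'(0)=1$, we can eliminate $z$ when it is small. The result is
\begin{align}\label{implicit}
s=\sigma+\Psi\big(s,\eps^2(q+\sP(s))\big),\qquad\pi=\eps^{-2}G^{-1}\big(\eps^2(q+\sP(s))\big).
\end{align}
The function $\Psi$ is smooth near $[0,\sigma_{\max}]\times\{0\}$ and satisfies $\Psi(s,0)=0$. The compressibility $\mathsf k(s)=\partial_2\Psi(s,0)$ is positive, because $g_i''<0$.

Let $\eps\le\sigma\le\sigma_{\max}-1/C$ and $|q|\le\eps^{-1/2}$. For $|s-\sigma|\le\eps/2$, the term $\Psi$ in \eqref{implicit} is $O(\eps^{3/2})$, and its total derivative with respect to $s$ is $O(\eps)$. So \eqref{implicit} defines a smooth function $s(\sigma,q)$, and
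\begin{gather}
s=\sigma+O(\eps^{3/2}),\qquad\partial_\sigma s=1+O(\eps),\qquad\partial_qs=\eps^2\big(\mathsf k(\sigma)+O(\eps)\big),\label{state1}\\
\Upsilon-1=\eps^2\big(\mathsf k(\sigma)+O(\eps)\big)\big(q+\sP(s)\big).\label{state2}
\end{gather}
For fields $\sigma,q$ with values in this range, and for small $\eps$, it follows that
\begin{align}\label{gradpi}
|\nabla\pi|\le2|\nabla q|+2|\nabla\sP(\sigma)| .
\end{align}
The two equations \eqref{mass} are equivalent to \eqref{S1} together with
\begin{align}\label{Ups}
\partial_t\Upsilon+\divv(\Upsilon v)=\divv(d\,\nabla q),
\end{align}
where $d$ is now a smooth function of $(\sigma,s)$. By \eqref{S1}, the left-hand side of \eqref{Ups} equals
\begin{align}\label{Ups2}
\Upsilon\,\big(\partial_\sigma s\,\divv v+\partial_qs\,(\partial_tq+v\cdot\nabla q)\big).
\end{align}

\subsection{Strong solutions up to time $T$}

Put $\mathsf k^\flat=\mathsf k(\sigma^\flat)$, $d^\flat=d(\varrho^\flat)$, and
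\[
[q]=\eps^2\|\partial_tq\|_{16}+\|\nabla q\|_{16}+\|\nabla^2q\|_{16}.
\]
The solution of
\begin{align}\label{linq}
\eps^2\mathsf k^\flat\partial_t\tilde q-\divv(d^\flat\nabla\tilde q)=h,\qquad\partial_\nu\tilde q=0,\qquad\tilde q(0)=0,
\end{align}
satisfies $[\tilde q]\le C\|h\|_{16}$, uniformly in $T$ and $\eps$. Indeed, $\eps^2\frac d{dt}\int\mathsf k^\flat\tilde q=\int h$. On functions with $\int\mathsf k^\flat\tilde q=0$, the problem in the time variable $t/\eps^2$ is exponentially stable, so it has maximal regularity on the half-line. In the same time variable, the parabolic embedding applied to $q-(q)_M$ gives
\begin{align}\label{embq}
\|\nabla q\|_\infty\le C\eps^{-1/8}[q]\qquad\text{whenever }q(0)=0 .
\end{align}
Let $\mathcal Q$ be the set of Eulerian fields $q\in W^{2,1}_{16}(Q_T)$ such that
\[
q(0)=0,\qquad\partial_\nu q=0,\qquad[q]\le\frac1{c_1C_0},\qquad\|q\|_\infty\le\eps^{-1/2}.
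\]

Given $(u,q)\in\mathcal S_0\times\mathcal Q$, define $\varrho^0$ and $\sigma$ by \eqref{defsigma}, with $e^{-\eps}\varrho^\flat$ and $\sigma^\flat+\eps$ in place of $\varrho^\flat$ and $\sigma^\flat$. Then $\sigma\ge\eps$, so $s,\pi,\Upsilon$ and $d$ are defined. Let $\tilde u\in v^0+\mathbb W_{16}$ solve $\mathcal L\tilde u=\mathcal N$, where $\mathcal N$ is given by \eqref{N} with $\pi$ in place of $\sP(\sigma)+q$. Let $\tilde q$ solve \eqref{linq} with
\[
h=\partial_t(\eps^2\mathsf k^\flat q-\Upsilon)-\divv(\Upsilon v)+\divv\big((d-d^\flat)\nabla q\big).
\]
A fixed point of $(u,q)\mapsto(\tilde u,\tilde q)$ is a strong solution of the compressible model. We check that this map preserves $\mathcal S_0\times\mathcal Q$ for small $T$ and $\eps$.

By \eqref{gradpi} and the proof of Lemma \ref{keylemma},
\[
\|\tilde u-v^0\|_{\mathbb W_{16}}\le cC_0\big(a/D_0+[q]\big)+o(1)\le1 .
\]
By \eqref{small}, \eqref{state1} and \eqref{embq}, the differences $\sigma-\sigma^\flat$, $s-\sigma^\flat$ and $d-d^\flat$ are $o(1)$ in $L^\infty(0,T;W^{1,16})$. Together with \eqref{Ups2}, this gives $\|h\|_{16}\le CT^{1/16}+o(1)[q]$. Hence $[\tilde q]=o(1)$. Finally, integrating \eqref{linq} and using \eqref{state2}, we obtain
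\[
\Big|\int_\Omega\mathsf k^\flat\tilde q(t)\Big|=\Big|\int_\Omega\mathsf k^\flat q(t)-\frac{\Upsilon(t)-\Upsilon(0)}{\eps^2}\Big|\le o(1)\,\eps^{-1/2}+C|\ln\eps| .
\]
With \eqref{embq}, this implies $\|\tilde q\|_\infty\le\eps^{-1/2}$.

For fixed $\eps$, the set $\mathcal S_0\times\mathcal Q$ is convex and compact in $C([0,T];C^1(\overline\Omega))$. The map is continuous by the argument of Section \ref{fixed}. Schauder's theorem gives a fixed point $(u^\eps,q^\eps)$. Its densities are positive, since $0<s<\sigma_{\max}$.

Now fix $T$ and let $\eps\to0$. At $t=0$ we have $q^\eps=0$, and $\sigma^\eps$ is bounded away from zero by \eqref{lower}. So $\pi^\eps(0)$ is bounded. Along a subsequence, $u^\eps\to u$ in $\mathcal S_0$, and $\nabla q^\eps$ and $\nabla\pi^\eps$ converge weakly in $L^{16}$. Since $\Upsilon^\eps\to1$ uniformly, \eqref{Ups} turns into the Neumann problem \eqref{S3}. By \eqref{implicit} and \eqref{state1}, the limit of $\nabla\pi^\eps$ is $\nabla(\sP(\sigma)+q)$. Thus $u$ is the unique fixed point of Lemma \ref{smooth}. This proves the uniform convergence of the whole family.

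\subsection{The pressure pulse}

Consider any finite-energy continuation. The initial energies are bounded, so the energy inequality gives, on a bounded time interval,
\begin{align}\label{enb}
\operatorname*{ess\,sup}_t\int_\Omega\varrho^\eps|v^\eps|^2+\eps^{-2}f_1(\rho^\eps)\,dx+\iint|\nabla v^\eps|^2\,dx\,dt\le C .
\end{align}
The choice $z=\eps$ in \eqref{f1} yields $f_1(\rho)\ge\eps(\Upsilon-1)-C\eps^2\varrho$. Since $\varrho\le\rmax\Upsilon$, it follows that
\begin{align}\label{excess}
\int_\Omega(\varrho^\eps-\rmax)_+\,dx\le C\eps\qquad\text{for almost all }t .
\end{align}

Let $0\le\psi\in C_c^\infty(B_T)$ with $\int\psi=1$, and put $Y(t)=\int\varrho^\eps(t)\psi$. For small $\eps$, the support of $\psi$ lies in the image of $K$ under the flow of $v^\eps$ at time $T$. There we have $\varrho^\eps(T)=\rmax e^{-\eps}$ and $\divv v^\eps(T)\le-D_0/2$. Hence
\[
Y(T)\ge\rmax(1-\eps),\qquad Y'(T)\ge y_1:=\rmax D_0/4 .
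\]
The identity \eqref{virial} holds with $\pi^\eps$ in place of $p$. By \eqref{enb}, its second integral is bounded in $L^2$ with respect to time. Put
\[
\mathcal I=\int_T^{T+t_*\eps}\Big|\int_\Omega\pi^\eps\Delta\psi\,dx\Big|\,dt .
\]
Integrating \eqref{virial} twice and using \eqref{excess}, we obtain
\[
\rmax+C\eps\ \ge\ Y(T+t_*\eps)\ \ge\ \rmax(1-\eps)+t_*\eps\,\big(y_1-\mathcal I-C\sqrt{t_*\eps}\,\big).
\]
Thus $\mathcal I\ge y_1-C/t_*-C\sqrt{t_*\eps}$. We fix $t_*$ large and get $\mathcal I\ge y_1/2$ for small $\eps$. Since $\int\Delta\psi=0$, subtracting a function of time from $\pi^\eps$ does not change $\mathcal I$. This proves \eqref{pulse} with $c_*=y_1/(2|\Delta\psi|_\infty)$, and completes the proof of Theorem \ref{hammer}.\qed

\appendix

\section{Global weak solutions for data with pure regions}

Section \ref{weak} needs a variant of the existence theorem of \cite{Dru21}. It must allow pure regions in the data, and it must give (W3) up to the initial time. We prove it with the effective viscous flux method \cite{Lio98,LM99}.

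\begin{prop}\label{existence}
Assume {\rm (B)}. Let $\varrho^0\in L^\infty(\Omega;I)$ with $\rmin<(\varrho^0)_M<\rmax$, and let $v^0\in L^2(\Omega;\R^3)$. For every $\bar\tau>0$ there is a weak solution on $(0,\bar\tau)$.
\end{prop}

We use the Lions--Feireisl theorem in the following form, see \cite[Chapter 7]{Fei04} and \cite[Chapter 7]{NS04}. Let the pressure law be of class $C^1([0,\infty))$ and nondecreasing, with derivative comparable to $\varrho^5$ for large $\varrho$. Let the force be $\varrho f$ with $f$ bounded, and let the data have finite energy. Then the barotropic Navier--Stokes equations with the no-slip condition have a renormalised weak solution such that
\[
\varrho\in C([0,\bar\tau];L^1)\cap L^\infty(0,\bar\tau;L^6)\cap L^7(Q_{\bar\tau}),\qquad v\in L^2(0,\bar\tau;H^1_0).
\]
Its momentum is weakly continuous in $L^{12/7}(\Omega)$, and it satisfies the energy inequality.

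\begin{proof}[Proof of Proposition \ref{existence}]
Write $Q=Q_{\bar\tau}$. We pass to subsequences without changing notation.

{\bf Step 1: Approximation.} Let $t_n$ be smooth, odd and nondecreasing, with $t_n(z)=z$ for $|z|\le n$, $|t_n(z)|\le|z|$, and $t_n$ constant for $z\ge n+2$. Extend $t_n\circ P$ by constants outside $I$, and set
\[
P_n(z)=t_n(P(z))+n(z-\rmax)_+^6-n(\rmin-z)_+^2,\qquad H_n(z)=z\int_{\varrho_*}^z\frac{P_n(z')}{z'^2}\,dz' .
\]
Let $\tilde z$ denote the projection of $z$ onto $I$. Then $H_n\ge0$ is convex, $H_n\to H$ uniformly on $I$, and
\begin{align}\label{Hn}
H_n(z)\ge H_n(\tilde z)+n\,W(z).
\end{align}
Here $W\geq0$ is a fixed continuous function, positive outside $I$ and comparable to $z^6$ for large $z$.

Fix $A>0$. For $(\varrho,v)\in L^1\times L^2$, let $q$ solve the Neumann problem \eqref{S3} with coefficient $d(\tilde\varrho)$, in the form $\int d\,\nabla q\cdot\nabla\psi=\int v\cdot\nabla\psi$ for all $\psi\in H^1(\Omega)$. Put
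\[
\mathcal G(\varrho,v)=\vartheta\,\nabla q/\tilde\varrho,\qquad\vartheta=\min\{1,A/|v|_2\}.
\]
The map $\mathcal G:L^1\times L^2\to L^2$ is continuous and bounded by $CA$. We apply the Lions--Feireisl theorem on successive intervals of length $1/n$, with pressure $P_n$ and data $(\varrho^0,v^0)$. On the first interval we take $f_n=b$. Afterwards, $b-f_n(t)$ is $\mathcal G(\varrho_n,v_n)(t-1/n)$, with its components truncated at height $n$.

Since $\int\varrho_nf_n\cdot v_n\le|f_n|_2|\varrho_n|_3|v_n|_6$, the energy inequality and Gronwall's lemma bound the energies and $\|\nabla v_n\|_2$. In particular, $\varrho_nv_n$ is bounded in $L^2(Q)$, and $\varrho_n|v_n|^2$ is bounded in $L^2(0,\bar\tau;L^{4/3})$. By \eqref{Hn}, $\dist(\varrho_n,I)\to0$ in $L^\infty(0,\bar\tau;L^6)$. We may assume that $v_n\rightharpoonup v$ in $L^2(0,\bar\tau;H^1_0)$, and that $\varrho_n(t)\rightharpoonup\varrho(t)$ in $L^6$ uniformly in $t$. Then $\varrho$ has values in $I$, $\varrho_nv_n\rightharpoonup\varrho v$, and \eqref{S1} holds. By \cite{DL89}, $\varrho$ is renormalised and belongs to $C([0,\bar\tau];L^1)$.

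{\bf Step 2: The pressure bound and the velocity.} Test the momentum equation with $\mathcal B(\varrho_n-(\varrho^0)_M)$. This is allowed because $\varrho_n\in L^7(Q)$. By \eqref{bog}, the test function is bounded in $L^\infty(0,\bar\tau;W^{1,6})$, and its time derivative is bounded in $L^2(Q)$. Hence $\int_QP_n(\varrho_n)(\varrho_n-(\varrho^0)_M)\le C$. The mean value lies in the interior of $I$, so $|P_n(z)|\le CP_n(z)(z-(\varrho^0)_M)+C$. Therefore
\begin{align}\label{L1}
\|P_n(\varrho_n)\|_1\le C .
\end{align}
It follows that $\partial_t(\varrho_nv_n)$ is bounded in $L^1(0,\bar\tau;H^{-3})$. By the Aubin--Lions--Simon lemma, $\varrho_nv_n\to\varrho v$ in $L^2(0,\bar\tau;H^{-1})$, and so $\int_Q\varrho_n|v_n-v|^2\to0$. Since $\rmin\le\varrho_n+\dist(\varrho_n,I)$, we get $v_n\to v$ in $L^2(Q)$. By interpolation, $v_n\to v$ in $L^2(0,\bar\tau;L^3)$.

{\bf Step 3: The effective viscous flux.} Let $0\le\psi\in C_c^\infty(\Omega\times[0,\bar\tau))$. We claim that
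\begin{align}\label{evf}
\lim_{\delta\to0}\limsup_{n\to\infty}\Big|\int_Q\psi\,\big(P_n(\varrho_n)-(\lambda+2\eta)\divv v_n\big)(\varrho_n-\varrho^\delta)\Big|=0 .
\end{align}
For fixed $\delta$ we have $\varrho_n^\delta\to\varrho^\delta$ uniformly. By \eqref{L1}, we may therefore replace $\varrho^\delta$ by $\varrho_n^\delta$.

Test the momentum equation with $\psi\nabla\Delta^{-1}(\varrho_n-\varrho_n^\delta)$, where $\Delta^{-1}$ is taken on $\R^3$. The fields $\nabla\Delta^{-1}\varrho_n$ are bounded in $C^{1/2}$, so $|\nabla\Delta^{-1}(\varrho_n-\varrho_n^\delta)|\le C\delta^{1/2}$. All terms in which this factor is not differentiated, including the initial term, are thus $O(\delta^{1/2})$ uniformly in $n$. For the viscous term we use $\divv\St(\nabla v)=(\lambda+2\eta)\nabla\divv v-\eta\operatorname{curl}\operatorname{curl}v$. Let $\mathcal M$ denote the mollification and $\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1}$. Up to $O(\delta^{1/2})$, the integral in question equals
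\[
\sum_{i,j}\int_Q\psi\,\varrho_nv_{n,i}\,\big[(1-\mathcal M)\mathcal R_{ij},\,v_{n,j}\big]\varrho_n .
\]
Replacing $v_n$ inside the commutator by a field $w\in C_c^\infty(Q;\R^3)$ changes this by at most $C\|v_n-w\|_{L^2(0,\bar\tau;L^3)}$. For smooth $w$ we write
\[
[(1-\mathcal M)\mathcal R_{ij},w_j]=(1-\mathcal M)[\mathcal R_{ij},w_j]-[\mathcal M,w_j]\mathcal R_{ij}.
\]
This operator has norm at most $C_w\delta$ in $L^2$, since $\nabla[\mathcal R_{ij},w_j]$ is bounded in $L^2$ by Calder\'on's commutator estimate. Letting $n\to\infty$, then $\delta\to0$, and then $w\to v$ proves \eqref{evf}.

{\bf Step 4: Convergence of the density.} For $k\le n$, let $P^k$ be the truncation of $P_n$ at the levels $\pm k$. It is bounded, continuous, nondecreasing and independent of $n$. Put $p^\pm_{n,k}=(\pm P_n(\varrho_n)-k)_+$. There are numbers $e_k\to0$ such that $\varrho_n\ge\rmax-e_k$ where $p^+_{n,k}>0$, and $\varrho_n\le\rmin+e_k$ where $p^-_{n,k}>0$. Hence
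\begin{multline}\label{mono}
P_n(\varrho_n)(\varrho_n-\varrho^\delta)\ge P^k(\varrho^\delta)(\varrho_n-\varrho^\delta)-e_k|P_n(\varrho_n)|\\
+p^+_{n,k}\,(\rmax-\varrho^\delta)+p^-_{n,k}\,(\varrho^\delta-\rmin).
\end{multline}
For small $\delta$, the last two terms are nonnegative on $\supp\psi$. The integral of the first term on the right against $\psi$ vanishes as $n\to\infty$ and then $\delta\to0$. Letting finally $k\to\infty$, we deduce from \eqref{L1} and \eqref{evf} that the weak limit of $\varrho_n\divv v_n$ is at least $\varrho\divv v$.

The renormalised continuity equation gives
\[
\int_\Omega\varrho_n\ln\varrho_n(t)=\int_\Omega\varrho^0\ln\varrho^0-\int_{Q_t}\varrho_n\divv v_n ,
\]
and the same identity holds for $(\varrho,v)$. Thus $\limsup_n\int\varrho_n\ln\varrho_n(t)\le\int\varrho\ln\varrho(t)$ for all $t$. By strict convexity, $\varrho_n(t)\to\varrho(t)$ in $L^1(\Omega)$. We may assume that $\varrho_n\to\varrho$ almost everywhere in $Q$.

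{\bf Step 5: The defect measure.} At almost every point where $\varrho$ equals a threshold, $|P_n(\varrho_n)|\to\infty$. By \eqref{L1} and Fatou's lemma, these points form a null set, and $P(\varrho)\in L^1(Q)$. Again by Fatou's lemma,
\[
(\pm P_n(\varrho_n))_+\overset*\rightharpoonup(\pm P(\varrho))_++\kappa^\pm\quad\text{on }\Omega\times[0,\bar\tau),
\]
with finite measures $\kappa^\pm\ge0$. For each $k$, dominated convergence shows that $p^\pm_{n,k}$ has the limit $(\pm P(\varrho)-k)_++\kappa^\pm\ge\kappa^\pm$. We return to \eqref{evf} and \eqref{mono}, now keeping the last two terms. Since $\varrho_n\divv v_n\rightharpoonup\varrho\divv v$, we obtain
\[
\limsup_{\delta\to0}\Big(\int\psi\,(\rmax-\varrho^\delta)\,d\kappa^++\int\psi\,(\varrho^\delta-\rmin)\,d\kappa^-\Big)\le Ce_k .
\]
Here $k$ and $\psi$ are arbitrary, the measures are finite, and $\varrho^\delta$ is bounded. This proves (W3).

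{\bf Step 6: Conclusion.} By the continuity of $\mathcal G$, $f_n\to b-\vartheta\nabla q/\varrho$ in $L^2(Q)$. So \eqref{weakmom} holds with $\vartheta\nabla q$ in place of $\nabla q$. By \eqref{Hn} and lower semicontinuity, (W4) holds with $\vartheta\,d(\varrho)|\nabla q|^2$ in place of $d(\varrho)|\nabla q|^2$. This term is nonnegative. Hence $|v(t)|_2$ is bounded by a constant that depends on the data and on $\bar\tau$, but not on $A$. If $A$ is chosen larger than this constant, then $\vartheta=1$, and $(\varrho,v,\kappa)$ is a weak solution.
\end{proof}

\end{document}
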